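\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{theorem}

\title{Nice topologies and fragments of continuous infinitary logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dpl}{\mathbin{\dot+}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bs}{{\bf s}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
Ivanov and Majcher-Iwanow proved that fragments of continuous $L_{\omega_1\omega}$ give nice bases over the Urysohn sphere. We extend this, up to uniform approximation, to every separable structure, hence to every Polish group, and to every admissible grey basis of the group. We determine which fragments work. Over separably categorical structures we describe all nice topologies by formulas. We also construct a nice topology which is generated by no fragment closed under subformulas.
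\end{quote}

\section{Introduction}

This paper concerns the correspondence between infinitary logic and topologies on Polish $G$-spaces. For closed subgroups of $S_\infty$, H.~Becker \cite{Be} introduced {\em nice topologies} as an abstract form of the topologies generated by countable fragments of $L_{\omega_1\omega}$. A.~Ivanov and B.~Majcher-Iwanow \cite{IMI} extended the notion to all Polish groups by means of the grey subsets of \cite{BYM}. Their definition depends on a countable grey basis $\cR$ of the group.

Their main theorem on logic actions (Theorem 3.2 of \cite{IMI}) deals with the space $\mathbb{U}_L$ of structures on the Urysohn sphere. It says that the formulas of a fragment, assumed to have linear moduli, form a nice basis with respect to the family $\cR^U$ of cosets of grey stabilisers. They ask whether other families $\cR$ can be allowed, and conjecture that first-order formulas fail for a family $\cR^{\sqrt{}}$ involving square roots. For the Hilbert space and the measure algebra, the later papers \cite{IMI2} and \cite{Iv} obtain only {\em good} bases, a notion which omits closure under Vaught transforms.

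In the opposite direction, \cite{IMI} quotes a result of Becker that nice topologies of the discrete logic action are defined by fragments, and asks for the same over $\mathbb{U}$. It is proved there that every $\cR^U$-nice topology is {\em refined} by the topology of a fragment. The same is shown over certain ultrahomogeneous structures with definable orbits.

We replace $\mathbb{U}$ by an arbitrary separable structure $M_0$, let $G=Aut(M_0)$, and allow arbitrary moduli. Every Polish group has this form \cite{Me}. We prove the conjecture of \cite{IMI} (Proposition \ref{sqrt}), so the literal statement of their theorem cannot hold for all $\cR$. The obstacle disappears when we pass to uniform closures of bases, and this does not change the topologies. In these terms our main result, Theorem \ref{main}, gives the exact range of the theorem.
\begin{itemize}
\item For every $M_0$ and $\cR$, all sufficiently large fragments give $\cR$-nice bases and $\cR$-nice topologies.
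\item All fragments containing a given fragment $\cF_0$ give nice bases for {\em every} $\cR$ if and only if $G$ is Roelcke precompact and the distances to $G$-orbits are $\cF_0$-definable with parameters.
\end{itemize}
In particular, over a separably categorical structure every fragment topology is nice for every $\cR$. This covers $\mathbb{U}$, the unit ball of the Hilbert space and the measure algebra.

In Section \ref{converse} we turn to the converse. The refinement theorem holds for all $M_0$ and $\cR$. For separably categorical $M_0$ we obtain an equality: the nice topologies are exactly the Polish refinements of the logic topology generated by countable sets of formulas closed under connectives and quantifiers (Theorem \ref{exact}). We also characterise the nice bases which come from fragments in the sense of \cite{HMT}, that is, from fragments closed under subformulas.

It remains to ask whether every nice topology is the topology of such a fragment. In Section \ref{counter} we show that the answer is negative for every $M_0$ and $\cR$, even for topologies refining the first-order one. (Becker's discrete statement serves only as motivation, and we make no claim about the notion of fragment used in it.)

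The rest of this section fixes notation.

\paragraph{Grey subsets.}
Let $(\bX,\tau)$ be a Polish $G$-space. A {\em grey subset} is a function with values in $[0,1]$. It is {\em open} if all the sets $\phi_{<r}=\{x:\phi(x)<r\}$ are open. We write $x\dpl y=\min(1,x+y)$ and $q\cdot x=\min(1,qx)$. The {\em connectives} are $0$, $1$, $\neg x=1-x$, $\min$, $\max$, $|x-y|$, $\max(x-y,0)$, $\dpl$, and $q\cdot x$ for $q\in\mathbb{Q}^+$.

A {\em grey subgroup} is a grey subset $H$ of $G$ with $H(1)=0$, $H(g)=H(g^{-1})$ and $H(gh)\le H(g)+H(h)$. An open grey subgroup is continuous. Put $Hg(h)=H(hg^{-1})$ and $H^g(h)=H(ghg^{-1})$. A grey subset $\phi$ of $\bX$ is {\em $H$-invariant} if $|\phi(gx)-\phi(x)|\le H(g)$ for all $g$ and $x$.

We call $\cR$ {\em admissible} if it satisfies the standing assumptions of \cite{IMI}. This means that $\cR=\{Hg:H\in\cV,\ g\in G_0\}$, where
\begin{itemize}
\item $G_0$ is a countable dense subgroup of $G$;
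\item $\cV$ is a countable family of open grey subgroups, closed under $G_0$-conjugation, $\max$ and the products $q\cdot H$;
\item the sets $H_{<1}$, $H\in\cV$, form a basis at the identity.
\end{itemize}
Every open grey subgroup lies in some admissible family: add it to $\cV$ and close under the operations.

For grey subsets $\phi$ of $\bX$ and $J$ of $G$ put
$$
\phi^{\Delta J}(x)=\inf_{g\in G}\ \phi(gx)\dpl J(g),\qquad \phi^{*J}=\neg(\neg\phi)^{\Delta J}.
$$
When $J$ and the maps $g\mapsto\phi(gx)$ are continuous, these are the grey Vaught transforms of \cite{IMI}, because an open subset of $G$ is non-meagre exactly when it is non-empty. This is the case for all members of a nice basis. For a set $B\subseteq\bX$ and an open $W\subseteq G$, we use the ordinary transform $B^{\Delta W}$, the set of $x$ such that $\{g\in W:gx\in B\}$ is non-meagre.

\paragraph{Continuous structures.}
Structures are non-empty, complete and of diameter at most $1$, and tuples carry the maximum metric. Signatures are countable and relational, with arbitrary moduli; a function $F$ can be coded by $d(F(\bar x),y)$. Formulas of $L_{\omega_1\omega}$ are built from atomic ones by connectives, quantifiers, and countable infima and suprema of formulas sharing a finite set of variables and a modulus \cite{BYI,BDNT}. In particular real constants are formulas. We use two elementary facts.

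(F1) For every formula $\phi$ and $\ve>0$ there is $k$ such that $|\phi^M(\bar a)-\phi^M(\bar b)|\le k\,d(\bar a,\bar b)+\ve$ in all structures $M$.

(F2) The formula $\phi^{(k)}(\bar x)=\inf_{\bar y}\phi(\bar y)\dpl k\cdot d(\bar x,\bar y)$ has modulus $k\cdot id$, and agrees with $\phi$ in every structure where $\phi$ is $k$-Lipschitz. So a countable infimum or supremum of formulas which are $k$-Lipschitz in a given structure is defined there by a formula. By (F1), $\phi^{(k)}\to\phi$ uniformly.

As in \cite{HMT}, a {\em fragment} is a countable set of formulas containing the atomic ones and closed under connectives, quantifiers, substitution of variables and subformulas.

A Polish group $G$ is {\em Roelcke precompact} if for every neighbourhood $V$ of $1$ there is a finite $F$ with $G=VFV$. If $M_0$ is separably categorical and $G=Aut(M_0)$, then the following hold.
\begin{itemize}
\item For all $n$ and $\ve$, the union of finitely many $G$-orbits is $\ve$-dense in $M_0^n$, and $G$ is Roelcke precompact (\cite[Section 12]{BBHU} and \cite[Section 2]{BYT}).
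\item Every continuous $G$-invariant map $M_0^n\to[0,1]$ is a uniform limit of first-order formulas \cite[Proposition 1]{BYK}.
\end{itemize}

\section{Grey subsets and nice algebras}

In this section $(\bX,\tau)$ is any Polish $G$-space and $\cR$ is admissible. We first describe the uniform closures of nice bases. Then we show that for Roelcke precompact groups they do not depend on $\cR$.

Following \cite{IMI}, an {\em $\cR$-nice basis} is a countable family $\cB$ of Borel grey subsets such that:
\begin{itemize}
\item $\cB$ generates a topology finer than $\tau$;
\item $\cB$ is closed under connectives and under $\phi\mapsto\phi^{\Delta\rho},\phi^{*\rho}$ for $\rho\in\cR$;
\item each member of $\cB$ is $H$-invariant for some $H\in\cV$.
\end{itemize}
A topology is {\em $\cR$-nice} if it is Polish, makes the action continuous, and is generated by the sets $\phi_{<r}$, $\phi\in\cB$, for such a $\cB$. By closure under connectives these sets form a basis of the coarsest topology $\bt(\cB)$ making all members of $\cB$ continuous.

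Call $\phi$ {\em $G$-uniform} if $\sup_x|\phi(gx)-\phi(x)|\to0$ as $g\to1$.

\begin{definition}
An {\bf $\cR$-nice algebra} is a family $\cA$ of Borel $G$-uniform grey subsets which is separable and closed in the uniform metric, is closed under connectives and under $\phi\mapsto\phi^{\Delta\rho}$ for $\rho\in\cR$, and satisfies $\bt(\cA)\supseteq\tau$.
\end{definition}

\begin{lem}\label{alg}
(1) The $\cR$-nice algebras are exactly the uniform closures of $\cR$-nice bases.\\
(2) An $\cR$-nice algebra is closed under the translations $\phi\mapsto\phi\circ g$, $g\in G$.\\
(3) The $\cR$-nice topologies are exactly the Polish topologies of the form $\bt(\cA)$, where $\cA$ is an $\cR$-nice algebra.
\end{lem}

{\em Proof.}
We start with two observations. A change of variable gives
\begin{equation}\label{coset}
\phi^{\Delta Hg}=\phi^{\Delta H}\circ g .
\end{equation}
The function $\phi^{\Delta H}$ is $H$-invariant, so $\phi^{\Delta Hg}$ is $H^g$-invariant. Secondly, if $|\phi(gx)-\phi(x)|\le\ve$ for all $g\in H_{<1}$ and all $x$, then
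\begin{equation}\label{approx}
\phi-\ve\le\phi^{\Delta H}\le\phi .
\end{equation}

(1) Connectives and transforms are Lipschitz for the uniform metric. Hence the closure of a nice basis is a nice algebra. Conversely, let $\cA$ be a nice algebra. By (\ref{approx}), its members which are $H$-invariant for some $H\in\cV$ are dense in it. They are closed under transforms by (\ref{coset}), and under connectives because $\cV$ is closed under $\max$ and products. Closing a countable dense set of them under these operations gives a nice basis.

(2) For $g\in G_0$ this follows from (\ref{coset}) and (\ref{approx}). Since $\phi$ is $G$-uniform, the map $g\mapsto\phi\circ g$ is continuous for the uniform metric, so it holds for all $g$.

(3) By the proof of (2), $(g,x)\mapsto\phi(gx)$ is continuous on $G\times(\bX,\bt(\cA))$ for every $\phi\in\cA$. So the action is continuous, and (1) applies.
$\Box$

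\bigskip

Call a grey subset $J$ of $G$ {\em Roelcke continuous} if $\sup_g|J(ugv)-J(g)|\to0$ as $u,v\to1$. Every coset of an open grey subgroup has this property.

\begin{prop}\label{roelcke}
Let $G$ be Roelcke precompact and let $\cA$ be an $\cR$-nice algebra. Then $\phi^{\Delta J}\in\cA$ for every $\phi\in\cA$ and every Roelcke continuous $J$. In particular, nice algebras and nice topologies do not depend on $\cR$.
\end{prop}

{\em Proof.}
Fix $\ve\in(0,1)$. Choose $H\in\cV$ such that
$$
|\phi(ux)-\phi(x)|\le\ve \quad\mbox{and}\quad |J(ugv)-J(g)|\le\ve
$$
for all $u,v\in H_{<1}$, $g\in G$ and $x\in\bX$. Take a finite $F$ with $G=H_{<\ve}FH_{<\ve}$, and put
$$
\theta(x)=\min_{f\in F}\ (\phi\circ f)^{\Delta H}(x)\dpl J(f)
=\min_{f\in F}\ \inf_{v\in G}\ \phi(fvx)\dpl H(v)\dpl J(f).
$$
Then $\theta\in\cA$ by Lemma \ref{alg}(2). If $g=ufv$ with $u,v\in H_{<\ve}$ and $f\in F$, then
$$
\phi(fvx)+H(v)+J(f)\le\phi(gx)+J(g)+3\ve .
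$$
Thus $\theta\le\phi^{\Delta J}+3\ve$. On the other hand $J(fv)\le J(f)+\ve$ whenever $H(v)<1$, so $\phi^{\Delta J}\le\theta+\ve$. Since $\cA$ is closed, $\phi^{\Delta J}\in\cA$.
$\Box$

\section{Logic action over a separable structure}

In the first part of this section we prove the main theorem. The second part applies it to the Urysohn sphere, and the third deals with the converse.

Fix a separable $L_0$-structure $M_0$ and put $G=Aut(M_0)$. Let $G_0<G$ be a countable dense subgroup and let $S\subseteq M_0$ be countable, dense and $G_0$-invariant. For $L\supseteq L_0$, let $\bX_L$ be the Polish $G$-space of all $L$-expansions of $M_0$, with the topology $\tau$ of pointwise convergence of predicates. For $M_0=\mathbb{U}$ this is $\mathbb{U}_L$.

A formula $\phi$ and a tuple $\bar a$ define the grey subset $\phi(\bar a):M\mapsto\phi^M(\bar a)$. It is Borel by induction on $\phi$. It is $G$-uniform by (F1), since $\phi^{gM}(\bar a)=\phi^M(g^{-1}\bar a)$. For a set $\cF$ of formulas put
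$$
\cB_\cF=\{\phi(\bar s):\phi\in\cF,\ \bar s\in S\}.
$$
Let $\cA_\cF$ be the uniform closure of $\cB_\cF$ and let $\bt_\cF=\bt(\cA_\cF)$. The family $\cA_\cF$ contains $\phi(\bar a)$ for all $\phi\in\cF$ and all tuples $\bar a$ from $M_0$. So it is closed under translations and does not depend on $S$.

A {\em quasi-fragment} is a countable set of $L_{\omega_1\omega}$-formulas containing the atomic $L_0$-formulas and closed under connectives, quantifiers and substitution of variables. It need not be closed under subformulas.

{\bf Family $\cR^{st}$.}
Close the grey stabilisers $H_{q,\bar s}(g)=q\cdot d(g\bar s,\bar s)$, where $q\in\mathbb{Q}^+$ and $\bar s\in S$, under $\max$ and products. The $G_0$-cosets of the resulting grey subgroups form an admissible family $\cR^{st}$. For $\mathbb{U}$ and the rational Urysohn space $S=\mathbb{QU}$ it is $\cR^U$, closed under products.

\subsection{Nice topologies defined by fragments}

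Let $\cF_0$ be a fragment in the signature $L_0$. A predicate on $M_0^n$ is {\em $\cF_0$-definable} if it is a uniform limit of predicates $\psi^{M_0}(\bar x,\bar s)$ with $\psi\in\cF_0$ and $\bar s\in S$. Note that parameters are allowed. The {\em orbit predicates} are
$$
P_{\bar a}(\bar x)=\inf_{g\in G}d(\bar x,g\bar a).
$$
We say that $\cF_0$ {\em supports} $\cR$ if $\cA_\cF$ is an $\cR$-nice algebra for every $L\supseteq L_0$ and every fragment $\cF\supseteq\cF_0$ of $L_{\omega_1\omega}$.

\begin{thm}\label{main}
Let $M_0$ be any separable structure.\\
(1) Every admissible $\cR$ is supported by some fragment.\\
(2) $\cF_0$ supports $\cR^{st}$ if and only if all orbit predicates are $\cF_0$-definable.\\
(3) $\cF_0$ supports every admissible $\cR$ if and only if all orbit predicates are $\cF_0$-definable and $G$ is Roelcke precompact.\\
(4) If $\cF_0$ supports $\cR$, then $\bt_\cF$ is an $\cR$-nice topology for every fragment $\cF\supseteq\cF_0$.
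\end{thm}

We need two lemmas. The first is known: see \cite[Theorem 5.2]{Bej}, and the Scott analysis of \cite{BDNT}. We include a proof for our set of connectives.

\begin{lem}\label{orbits}
Every $G$-invariant Lipschitz predicate on $M_0^n$, in particular every $P_{\bar a}$, is defined in $M_0$ by an infinitary $L_0$-formula without parameters.
\end{lem}

{\em Proof.}
An invariant $k$-Lipschitz predicate $Q$ equals $\inf_{\bar c\in S^n}Q(\bar c)\dpl k\cdot P_{\bar c}$. By (F2) it suffices to consider $P_{\bar a}$.

Let $\Phi$ be the set of $L_0$-formulas which are $1$-Lipschitz in $M_0$ and vanish at $\bar a$. Let $r_{\bar a}$ be their supremum in $M_0$. By separability a countable subfamily has the same supremum, so $r_{\bar a}$ is defined by a formula. Clearly $r_{\bar a}\le P_{\bar a}$.

Write $\bar b\equiv\bar a$ if all $L_0$-formulas agree on the two tuples. This is equivalent to $r_{\bar a}(\bar b)=0$, because $\frac1k\cdot|\psi^{(k)}-\psi^{(k)}(\bar a)|\in\Phi$ for all $\psi$ and $k$.

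The formula $\sup_k\inf_{\bar y}d(\bar x,\bar y)\dpl k\cdot r_{\bar a}(\bar y)$ belongs to $\Phi$, so it is at most $r_{\bar a}$. Hence, if $r_{\bar a}(\bar b)<\ve\le1$, then there are tuples within distance $\ve$ of $\bar b$ at which $r_{\bar a}$ is arbitrarily small. Iterating this with summable errors and using completeness, we get
\begin{equation}\label{near}
r_{\bar a}(\bar b)<\ve\le 1\ \Longrightarrow\ \mbox{there is }\bar b'\equiv\bar a\mbox{ with }d(\bar b,\bar b')<\ve .
\end{equation}
It remains to show that $\bar b\equiv\bar a$ implies $P_{\bar a}(\bar b)=0$, for then (\ref{near}) gives $P_{\bar a}\le r_{\bar a}$.

If $\bar b\equiv\bar a$ and $c\in M_0$, then $\inf_yr_{\bar ac}(\bar b,y)=0$. By (\ref{near}) there is $\bar b'c'\equiv\bar ac$ with $\bar b'$ as close to $\bar b$ as we wish. Apply this alternately on the two sides. On each side add every point of $S$ infinitely often, and at step $m\ge1$ move the old coordinates by less than $\ve2^{-m}$. The coordinates converge to two dense sequences with the same atomic diagram. They define $g\in G$ with $d(g\bar a,\bar b)\le2\ve$.
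$\Box$

\bigskip

The second lemma reduces niceness to a property of $M_0$. For an open grey subgroup $H$, a tuple $\bar a\in S$ and an integer $k\ge1$, define the {\em kernel}
$$
D_{H,\bar a,k}(\bar y)=\inf_{g\in G}\ H(g)\dpl k\cdot d(\bar y,g^{-1}\bar a).
$$

\begin{lem}\label{kernel}
$\cF_0$ supports $\cR$ if and only if all the kernels $D_{H,\bar a,k}$ with $H\in\cV$ are $\cF_0$-definable. In that case $\cA_\cF$ is an $\cR$-nice algebra for every quasi-fragment $\cF\supseteq\cF_0$ with $\bt_\cF\supseteq\tau$.
\end{lem}

{\em Proof.}
Assume that the kernels are definable, and let $\cF\supseteq\cF_0$ be a quasi-fragment. By (\ref{coset}) it suffices to show that $\phi(\bar a)^{\Delta H}\in\cA_\cF$ for $\phi\in\cF$, $\bar a\in S$ and $H\in\cV$. Given $\ve$, take $k$ as in (F1). Then $\phi^{(k)}$ is within $\ve$ of $\phi$, and exchanging the two infima gives
$$
\inf_{\bar y}\ \phi^M(\bar y)\dpl D_{H,\bar a,k}(\bar y)=\inf_{g}\ (\phi^{(k)})^M(g^{-1}\bar a)\dpl H(g).
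$$
As a function of $M$, the left side belongs to $\cA_\cF$. The right side is within $\ve$ of $\phi(\bar a)^{\Delta H}(M)$.

Conversely, assume that $\cF_0$ supports $\cR$. Fix $H\in\cV$, $\bar a\in S^n$ and $k$. Let $L=L_0\cup\{R\}$, where $R$ is $n$-ary with modulus $k\cdot id$, and let $\cF$ be the fragment generated by $\cF_0$ and $R$. For $\bar b\in M_0^n$, let $M_{\bar b}$ be the expansion with $R(\bar x)=k\cdot d(\bar x,\bar b)$. Then
$$
R(\bar a)^{\Delta H}(M_{\bar b})=D_{H,\bar a,k}(\bar b).
$$
By assumption $R(\bar a)^{\Delta H}$ is a uniform limit of grey subsets $\phi(\bar s)$ with $\phi\in\cF$. In such a formula $R$ never occurs under an infinitary connective. Replacing each $R(\bar x)$ by $k\cdot d(\bar x,\bar y)$, with new variables $\bar y$, gives $\phi'\in\cF_0$ such that $\phi^{M_{\bar b}}(\bar s)=\phi'^{M_0}(\bar s,\bar b)$. So the kernel is $\cF_0$-definable.
$\Box$

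\bigskip

{\em Proof of Theorem \ref{main}.}
(1) A kernel $D=D_{H,\bar a,k}$ is $k$-Lipschitz and satisfies $|D(h\bar y)-D(\bar y)|\le H(h)$. Given $\ve$, use the continuity of $H$ to find $\bar s\in S$ and $m$ with $H(h)\le m\cdot d(h\bar s,\bar s)+\ve$ for all $h$. The predicate
$$
Q(\bar y,\bar z)=\inf_{h\in G}\ D(h\bar y)\dpl m\cdot d(h\bar z,\bar s)
$$
is Lipschitz and $G$-invariant, so it is defined by a formula by Lemma \ref{orbits}. Moreover $D(\bar y)-\ve\le Q(\bar y,\bar s)\le D(\bar y)$. There are countably many choices of $H\in\cV$, $\bar a$, $k$ and rational $\ve$. By Lemma \ref{kernel}, the fragment generated by the corresponding formulas supports $\cR$.

(2) For an $m$-Lipschitz predicate $\chi$ we have
\begin{equation}\label{relat}
\inf_{g\in G}\chi(g\bar c)=\inf_{\bar u}\ \chi(\bar u)\dpl m\cdot P_{\bar c}(\bar u).
\end{equation}
Each grey subgroup $H\in\cR^{st}$ has the form $H(g)=\theta(g^{-1}\bar s,\bar s)$, where $\bar s\in S$ and $\theta$ is a quantifier-free formula in the symbol $d$. Such a $\theta$ is Lipschitz. So for large $m$,
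$$
D_{H,\bar a,k}(\bar y)=\inf_{\bar z,\bar w}\ \theta(\bar z,\bar s)\dpl k\cdot d(\bar y,\bar w)\dpl m\cdot P_{\bar s\bar a}(\bar z\bar w).
$$
Thus definability of orbit predicates implies that of the kernels. Conversely, $D_{H_{q,\bar s},\bar a,1}$ is within $q$ of $P_{\bar a}$, and the $P_{\bar a}$ with $\bar a\in S$ are uniformly dense among the orbit predicates. Now apply Lemma \ref{kernel}.

(3) Sufficiency follows from (2) and Proposition \ref{roelcke}. For necessity, in view of (2), we assume that $G$ is not Roelcke precompact and find a kernel which is not $\cF_0$-definable.

There are $\bar s\in S$ and $k$ such that, for $\ell(g)=d(g\bar s,\bar s)$ and $V=\{g:\ell(g)<1/k\}$, no finite $F$ satisfies $G=VFV$. Choose inductively
$$
g_n\notin V\{1,g_0^{\pm1},\dots,g_{n-1}^{\pm1}\}V .
$$
Then $\ell(g_n)\ge1/k$, and $g_n\notin Vg_m^{\pm1}V$ for $m\ne n$. For non-empty $A\subseteq\omega$ put
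$$
\varrho_A(g)=\inf\{\ell(u)+\ell(v): ugv=g_n^{\pm1}\mbox{ for some }n\in A\},
$$
$$
H_A(g)=\min\big(1,\ k\ell(g),\ \tfrac12+k\varrho_A(g)\big).
$$
The function $H_A$ is symmetric and vanishes at $1$. To check that $H_A(gh)\le H_A(g)+H_A(h)$, we may assume that the right side is less than $1$. Then at most one of its two terms is given by the third entry of the minimum. The inequality follows from subadditivity of $\ell$ and from $\varrho_A(ugv)\le\ell(u)+\varrho_A(g)+\ell(v)$. Since $H_A\le k\ell$, it is an open grey subgroup.

We have $H_A(g_n)=1/2$ for $n\in A$ and $H_A(g_n)=1$ for $n\notin A$. Using $H_A\le k\ell$ again,
$$
D_{H_A,\bar s,k}(h^{-1}\bar s)=\inf_g\ H_A(g)\dpl k\cdot\ell(gh^{-1})=H_A(h).
$$
So these uncountably many kernels are at mutual distance at least $1/2$. The set of $\cF_0$-definable predicates is separable, hence some $D_{H_A,\bar s,k}$ is not in it. By Lemma \ref{kernel}, $\cF_0$ supports no admissible family containing $H_A$.

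(4) By Lemma \ref{alg}(3) we only need $\bt_\cF$ to be Polish. This is the standard argument, used for another space of structures in \cite{HMT}. Let $I$ be the set of pairs $(\phi,\bar s)$, where $\phi\in\cF$ and $\bar s$ assigns elements of $S$ to its free variables. Then $(\bX_L,\bt_\cF)$ is homeomorphic to the graph of $M\mapsto(\phi^M(\bar s))_{(\phi,\bar s)\in I}$ in $(\bX_L,\tau)\times[0,1]^I$.

By induction on formulas, a pair $(M,v)$ lies in this graph if and only if $v$ agrees with $M$ on atomic formulas, commutes with connectives and infinitary connectives, and evaluates quantifiers as infima and suprema over $S$. These are countably many conditions, each closed or of the form $v_0=\inf_nv_n$ or $v_0=\sup_nv_n$. So the graph is $G_\delta$.
$\Box$

\bigskip

The facts on categoricity quoted in the Introduction now give the following.

\begin{cor}\label{cat}
If $M_0$ is separably categorical, then the first-order fragment supports every admissible $\cR$. Thus $\bt_\cF$ is $\cR$-nice for every signature $L\supseteq L_0$, every fragment $\cF$ and every admissible $\cR$.
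\end{cor}

\begin{remark}
{\em The uniform closure can be avoided in the following situation. Suppose that all formulas of a fragment $\cF$ are Lipschitz, and that for each $\bar c\in S$ it contains an $L_0$-formula $\chi_{\bar c}$ with $\chi_{\bar c}(\bar c)=0$ and $\chi_{\bar c}\ge P_{\bar c}$. Then (\ref{relat}) holds with $\chi_{\bar c}$ in place of $P_{\bar c}$. In the notation of the proof of (2), for large $m$,
$$
\phi(\bar a)^{\Delta H}=\inf_{\bar z,\bar w}\ \phi(\bar w)\dpl\theta(\bar z,\bar s)\dpl m\cdot\chi_{\bar s\bar a}(\bar z\bar w).
$$
So $\cB_\cF$ itself is an $\cR^{st}$-nice basis. For $\mathbb{U}$, the amalgamation lemma used in Section 3.1 of \cite{IMI} allows $\chi_{\bar c}=\max_{i,j}|d(x_i,x_j)-d(c_i,c_j)|$, and we recover Theorem 3.2 of that paper.}
\end{remark}

\subsection{The Urysohn sphere}

Let $M_0=\mathbb{U}$ and $S=\mathbb{QU}$. Let $\cB_0$ be the family of grey subsets given by first-order formulas with parameters from $S$. The family $\cR^{\sqrt{}}$ of \cite{IMI} is obtained by adding to the grey stabilisers the grey subgroups $g\mapsto q\cdot\sqrt{d(g\bar s,\bar s)}$.

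We now prove the conjecture from Section 3.1 of \cite{IMI}. The test function is adapted from the remark which accompanies it. Some assumption on $L$ is needed, since without predicates of positive arity the action is trivial.

\begin{prop}\label{sqrt}
Let $L$ contain a predicate $R$ of positive arity with modulus at least $id$. Then $\cB_0$ is not an $\cR^{\sqrt{}}$-nice basis.
\end{prop}

{\em Proof.}
Take $s,c\in S$ with $d(s,c)=1/2$. Let $M$ interpret $R(\bar x)$ as $d(x_1,c)$, and all other predicates except $d$ as $0$. Put $\phi=2\cdot R(s,\dots,s)$ and $H(g)=\sqrt{d(gs,s)}$. If $d(gs,s)=u$, then $d(g^{-1}s,c)\ge|\frac12-u|$. The function $2|\frac12-u|+\sqrt u$ is concave on $[0,\frac12]$ and increasing on $[\frac12,1]$, so its minimum is $1/\sqrt2$. This value is attained when $g^{-1}s=c$. Hence $\phi^{\Delta H}(M)=1/\sqrt2$.

We claim that every member of $\cB_0$ is rational at $M$. Its value is that of a first-order formula in the symbol $d$ at a tuple from $S$. By induction, the value of such a formula at $\bar a\in\mathbb{U}^n$ is a function of the distances $d(a_i,a_j)$ which is definable without parameters in $(\mathbb{R},+,<,0,1)$. For connectives this is clear. For quantifiers, note that the vectors $(d(y,a_i))_{i\le n}$, $y\in\mathbb{U}$, are exactly the $\bar t\in[0,1]^n$ with $|t_i-t_j|\le d(a_i,a_j)\le t_i+t_j$ for all $i,j$.

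Since $\mathbb{Q}$ is an elementary substructure of $(\mathbb{R},+,<,0,1)$, rational distances give rational values. Thus $\phi^{\Delta H}\notin\cB_0$.
$\Box$

\bigskip

Section 3.2 of \cite{IMI} asks about the $\cR^{\sqrt{}}$-nice basis generated by $\cB_0$. It is strictly larger than $\cB_0$ by the proposition. By Corollary \ref{cat} it lies in the uniform closure of $\cB_0$, so it generates the first-order topology.

\subsection{Which nice algebras are logical?}\label{converse}

We return to an arbitrary $M_0$. For tuples $\bar s,\bar a$ of the same length put $J_{k,\bar s,\bar a}(g)=k\cdot d(g\bar a,\bar s)$. This function is Roelcke continuous, and $J_{k,\bar s,\bar s}=H_{k,\bar s}$.

\begin{lem}\label{inf}
Let $f=\inf_n\phi_n(\bar c_n)$ on $\bX_L$, where the $\phi_n$ are arbitrary formulas. For all $k$ and $\bar s$ there is a formula $\psi(\bar x)$ such that $\psi(\bar a)=f^{\Delta J_{k,\bar s,\bar a}}$ for every $\bar a$.
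\end{lem}

{\em Proof.}
By Lemma \ref{orbits} we may regard orbit predicates as formulas. Put
$$
\psi_{n,m}(\bar x)=\inf_{\bar z,\bar w}\ \phi_n(\bar w)\dpl k\cdot d(\bar x,\bar z)\dpl m\cdot P_{\bar s\bar c_n}(\bar z\bar w).
$$
All these formulas have modulus $k\cdot id$. By (F1) and (\ref{relat}), as $m\to\infty$ the values $\psi_{n,m}^M(\bar a)$ increase, uniformly in $M$ and $\bar a$, to
$$
\inf_g\ \phi_n^M(g^{-1}\bar c_n)\dpl k\cdot d(\bar a,g^{-1}\bar s).
$$
So $\psi=\inf_n\sup_m\psi_{n,m}$ works.
$\Box$

\bigskip

The lemma applies to every grey subset $f$ which is open for some $\bt_\cF$, where $\cF$ is a fragment. Indeed, let $f(M)<r$ with $r\in\mathbb{Q}\cap[0,1]$. Some $\phi\in\cB_\cF$ vanishes at $M$ and equals $1$ outside $f_{<r}$, and then $\max(\phi,r)\ge f$. So $f$ is the infimum of the members of $\cB_\cF$ lying above it.

Continuous L\'opez-Escobar theorems are due to Coskey and Lupini \cite{CL} and to Ben Yaacov, Doucha, Nies and Tsankov \cite{BDNT}. We need a version with parameters over an arbitrary $M_0$. Its proof follows Vaught's method \cite{Va}, as theirs do.

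\begin{prop}\label{LE}
Every Borel $G$-uniform grey subset $f$ of $\bX_L$ belongs to $\cA_\cF$ for some fragment $\cF$. If $f$ is $G$-invariant, then it is defined by a sentence.
\end{prop}

{\em Proof.}
Call a set {\em logically open} if it is $\bt_\cF$-open for some fragment $\cF$. Such sets are closed under countable unions.

{\bf Claim.} For every Borel $B$ and every open $W\subseteq G$, the set $B^{\Delta W}$ is logically open.

If $B$ is $\tau$-open, then so is $B^{\Delta W}$. The transform commutes with countable unions. Assume the claim for $B$ and let $C$ be the complement of $B$.

For $H=H_{k,\bar s}$, let $o_H$ be $0$ on $B^{\Delta(H_{<1/2})}$ and $1$ elsewhere. By Lemma \ref{inf}, $f_H=o_H^{\Delta H}$ is given by a formula with parameters. So it suffices to prove that
$$
C^{\Delta W}=\bigcup\ \{M:f_H(g_0M)>0\},
$$
where the union is over the countably many $H=H_{k,\bar s}$ and $g_0\in G_0$ with $H_{<1}g_0\subseteq W$.

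If $f_H(g_0M)>0$, then $o_H(g_0M)=1$. So $hg_0M\in C$ for comeagrely many $h\in H_{<1/2}$, and $M\in C^{\Delta W}$. Conversely, let $M\in C^{\Delta W}$. By the Baire property, $\{g:gM\in B\}$ is meagre in some $H_{<1}g_0\subseteq W$. If $H(h)<1/2$, then $H_{<1/2}hg_0\subseteq H_{<1}g_0$, so $o_H(hg_0M)=1$. Hence $f_H(g_0M)\ge1/2$, and the claim is proved.

For rational $\ve>0$, choose an open $V_\ve\ni1$ with $|f(gM)-f(M)|\le\ve$ for all $g\in V_\ve$ and all $M$. Then $f_{<r}=\bigcup_\ve(f_{<r-\ve})^{\Delta V_\ve}$. By the claim, $f$ is open for some $\bt_\cF$. By Lemma \ref{inf} all the transforms $f^{\Delta H_{k,\bar s}}$ are given by formulas, and by (\ref{approx}) they approximate $f$ uniformly. If $f$ is invariant, take $\bar s$ empty.
$\Box$

\bigskip

Together with Theorem \ref{main}, this gives the refinement theorem of \cite{IMI} with no assumptions on $M_0$ and for every admissible $\cR$, in particular for $\cR^{\sqrt{}}$.

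\begin{cor}
Let $\cR$ be admissible. Every countable family of Borel $G$-uniform grey subsets of $\bX_L$ is contained in $\cA_\cF$ for some fragment $\cF$ such that $\bt_\cF$ is $\cR$-nice.
\end{cor}

For categorical structures we can replace inclusion by equality. Call a nice algebra $\cA$ on $\bX_L$ {\em well-founded} if it contains the grey subsets given by atomic formulas and is generated from them by connectives, uniform limits, and those pointwise infima of sequences which belong to $\cA$.

\begin{thm}\label{exact}
Let $M_0$ be separably categorical and let $\cR$ be admissible.\\
(1) The $\cR$-nice algebras on $\bX_L$ are exactly the families $\cA_\cF$, where $\cF$ is a quasi-fragment with $\bt_\cF\supseteq\tau$. Hence the $\cR$-nice topologies are exactly the Polish topologies finer than $\tau$ which are generated by quasi-fragments.\\
(2) An $\cR$-nice algebra is of the form $\cA_\cF$ for a fragment $\cF$ if and only if it is well-founded.
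\end{thm}

{\em Proof.}
(1) These families are nice algebras by Corollary \ref{cat} and Lemma \ref{kernel}. Conversely, let $\cA$ be a nice algebra. Call a formula $\psi$ an {\em $\cA$-formula} if $\psi(\bar a)\in\cA$ for all tuples $\bar a$ from $M_0$. All $L_0$-formulas are $\cA$-formulas, since they give constant functions. Connectives and substitution of variables preserve $\cA$-formulas. We show that quantifiers do too; by negation it is enough to treat $\inf$.

Let $\psi(\bar x,y)$ be an $\cA$-formula. Fix $\bar a$ and $\ve$, and take $k$ as in (F1). Choose finitely many tuples $\bar c_ib_i$ whose orbits are together $(\ve/k)$-dense. By Proposition \ref{roelcke}, the function
$$
\theta(M)=\min_i\ \inf_g\ \psi^M(g^{-1}\bar c_i,g^{-1}b_i)\dpl k\cdot d(\bar a,g^{-1}\bar c_i)
$$
belongs to $\cA$, being the minimum of the transforms $\psi(\bar c_i,b_i)^{\Delta J_{k,\bar c_i,\bar a}}$. By (F1), $\theta(M)\ge\inf_y\psi^M(\bar a,y)-\ve$. For each $y$, some $g^{-1}(\bar c_ib_i)$ is within $\ve/k$ of $\bar ay$, which gives $\theta(M)\le\psi^M(\bar a,y)+3\ve$. So $\inf_y\psi(\bar a,y)\in\cA$.

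Now let $f\in\cA$. By Proposition \ref{LE}, Lemma \ref{inf} applies to $f$. The resulting formula $\psi$ is an $\cA$-formula by Proposition \ref{roelcke}. For suitable $k$ and $\bar s$, the grey subset $\psi(\bar s)=f^{\Delta H_{k,\bar s}}$ is as close to $f$ as we wish. By separability, countably many $\cA$-formulas give a dense subset of $\cA$. The quasi-fragment $\cF$ they generate satisfies $\cA_\cF=\cA$.

(2) If $\cF$ is a fragment, then $\cA_\cF$ is well-founded by induction on formulas, since a quantifier is an infimum or supremum over $S$.

Conversely, let $\cA$ be well-founded. Let $\mathcal{G}$ consist of the formulas all of whose subformulas, themselves included, are $\cA$-formulas. By the proof of (1), $\mathcal{G}$ has all the closure properties of a fragment. The family $\cA_{\mathcal{G}}\subseteq\cA$ contains the atomic grey subsets and is closed under connectives and uniform limits.

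Suppose that $f\in\cA$ is the infimum of a sequence from $\cA_{\mathcal{G}}$. Approximating the terms from above, we get $f=\inf_n\phi_n(\bar c_n)$ with $\phi_n\in\mathcal{G}$. Consider the formulas in the proof of Lemma \ref{inf}. Each $\psi_{n,m}$ lies in $\mathcal{G}$. So does $\sup_m\psi_{n,m}$, because the convergence is uniform. So does $\psi$, by Proposition \ref{roelcke}. Hence all $f^{\Delta H_{k,\bar s}}$, and therefore $f$, belong to $\cA_{\mathcal{G}}$.

Well-foundedness now gives $\cA_{\mathcal{G}}=\cA$. By separability, a countable fragment inside $\mathcal{G}$ suffices.
$\Box$

\section{A nice topology which is not logical}\label{counter}

One might hope that every nice topology has at least one well-founded nice algebra, provided that it refines the first-order topology. In this section we show that this is false. Thus quasi-fragments cannot be replaced by fragments in Theorem \ref{exact}(1).

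\begin{thm}\label{nonlogical}
Let $M_0$ be any separable structure, let $\cR$ be admissible, and let $L=L_0\cup\{R\}$ with $R$ a new unary predicate. There is an $\cR$-nice algebra $\cA$ on $\bX_L$, containing the grey subsets given by first-order formulas, such that $\bt(\cA)$ is an $\cR$-nice topology and $\bt(\cA)\ne\bt_\cF$ for every fragment $\cF$.
\end{thm}

The reason is purely topological. The next proposition gives a Polish refinement of the interval which cannot be reached by repeatedly making semicontinuous functions continuous. Let $\sigma$ denote the usual topology of $[0,1]$ and of its subsets.

\begin{prop}\label{stuck}
There are a Polish topology $\bs\supseteq\sigma$ on $[0,1]$, a set $Z\subseteq[0,1]$, and a topology $\sigma^*$ on $Z$ with $\sigma\subseteq\sigma^*\subsetneq\bs|_Z$, such that every $\bs$-continuous function $Z\to[0,1]$ which is upper or lower semicontinuous for $\sigma^*$ is $\sigma^*$-continuous.
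\end{prop}

{\em Proof.}
Choose Cantor sets $F_u\subseteq[0,1]$, $u\in\omega^{<\omega}$, with the following properties. For each $u$, the sets $F_{un}$, $n\in\omega$, are pairwise disjoint nowhere dense subsets of $F_u$, and every non-empty relatively open subset of $F_u$ contains infinitely many of them. To do this, list a basis of $F_u$ with infinite repetitions and choose the $F_{un}$ one at a time.

Choose a countable set $Q_u\subseteq F_u\setminus\bigcup_nF_{un}$ dense in $F_u$, and put
$$
E_u=F_u\setminus\Big(Q_u\cup\bigcup_nF_{un}\Big).
$$
Then $E_u$ is a dense $G_\delta$ subset of $F_u$, and all the sets $E_u$, $Q_u$ are pairwise disjoint. Let $Z=\bigcup_uE_u\cup\bigcup_{u\ne\emptyset}Q_u$. For $u\ne\emptyset$, let $u^-$ be the immediate predecessor of $u$.

For $u\ne\emptyset$, $b\in Q_u$, $v\in\{u,u^-\}$ and $k\in\omega$, choose
$$
a^v_{b,k}\in E_v\quad\mbox{with}\quad|a^v_{b,k}-b|<2^{-k}.
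$$
For each $j\in\omega$, choose an immediate successor $w=w(b,v,k,j)$ of $v$ such that all points of $F_w$ are within $2^{-k-j}$ of $a^v_{b,k}$. There are countably many choices to make and infinitely many options for each. So we may take $w$ to be injective. Put
$$
Z_{b,k}=\bigcup_{v,j}E_{w(b,v,k,j)},\qquad N_{b,k}=\{b\}\cup\bigcup_{l\ge k}Z_{b,l}.
$$
Define $\bs$ on $Z$ as follows. Each $E_u$ is open and carries its usual topology, and the sets $N_{b,k}$, $k\in\omega$, form a basis at $b$. Since $N_{b,k}$ lies within $2^{1-k}$ of $b$, we have $\bs\supseteq\sigma$.

This topology is Polish. Indeed, $Z_{b,k}$ is a countable sum of Polish spaces, so it has a compatible complete metric bounded by $2^{-k}$. Declaring each of its points to be at distance $2^{-k}$ from each point of $N_{b,k+1}$ gives a compatible complete metric on $N_{b,0}$. The space $Z$ is the sum of the spaces $N_{b,0}$ and the remaining $E_u$. Extend $\bs$ to $[0,1]$ by taking the sum with a Polish refinement of $\sigma$ on the Borel set $[0,1]\setminus Z$; see \cite[Theorem 13.1]{Ke}.

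Consider families of $\bs$-continuous functions $Z\to[0,1]$ which contain the inclusion map. Such a family generates a regular topology $\sigma'$ with $\sigma\subseteq\sigma'\subseteq\bs|_Z$. Call the family, and $\sigma'$, {\em tame} if $E_u$ is contained in the $\sigma'$-closure of $E_{u^-}$ for every $u\ne\emptyset$. The topology $\sigma$ is tame. The topology $\bs|_Z$ is not, because the $E_u$ are open and disjoint.

\bigskip

{\bf Claim 1.} If $\sigma'$ is tame, then $a^v_{b,k}$ lies in the $\sigma'$-closure of $Z_{b,k}$, and $a^v_{b,k}\to b$ in $\sigma'$ as $k\to\infty$.

\bigskip

Put $a=a^v_{b,k}$ and pick $y_j\in E_{w(b,v,k,j)}$. Let $f$ be a $\sigma'$-continuous real function. By tameness there are $p_j\in E_v$ with
$$
|p_j-y_j|+|f(p_j)-f(y_j)|<2^{-j}.
$$
Then $p_j\to a$ in $\sigma$ inside $E_v$, and hence in $\bs$. So $f(y_j)\to f(a)$. As $f$ was arbitrary, $y_j\to a$ in $\sigma'$. This proves the first statement. A closed $\sigma'$-neighbourhood of $b$ contains $Z_{b,k}$ for all large $k$, and so contains $a^v_{b,k}$. The second statement follows by regularity.

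\bigskip

{\bf Claim 2.} Let $\sigma'$ be tame, and let $f$ be $\bs$-continuous and lower semicontinuous for $\sigma'$. Then the topology generated by $\sigma'$ and $f$ is tame.

\bigskip

Let $x\in E_u$ with $u\ne\emptyset$. The sets $f_{>r}$ are already $\sigma'$-open. So a basic neighbourhood of $x$ in the new topology has the form $O\cap f_{<r}$, where $O$ is $\sigma'$-open. We must show that it meets $E_{u^-}$.

Choose $f(x)<r_1<r_2<r$ and a closed $\sigma'$-neighbourhood $C\subseteq O$ of $x$. The set $K=C\cap f_{\le r_1}$ is $\sigma'$-closed and is an $\bs$-neighbourhood of $x$. Hence it contains $I\cap E_u$ for some open interval $I\ni x$. Pick $b\in I\cap Q_u$. Then $a^u_{b,k}\in K$ for all large $k$, so $b\in K$ by Claim 1.

Since $f$ is $\bs$-continuous at $b$, we have $f\le r_2$ on $Z_{b,k}$ for all large $k$. By lower semicontinuity and Claim 1, $f(a^{u^-}_{b,k})\le r_2$ for these $k$. Also $a^{u^-}_{b,k}\in O$ for large $k$, because this sequence $\sigma'$-converges to $b\in O$. So $a^{u^-}_{b,k}$ is the required point of $E_{u^-}$, and the claim is proved.

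\bigskip

The union of a chain of tame families is tame, since a basic open set involves only finitely many functions. By Zorn's lemma there is a maximal tame family. Let $\sigma^*$ be its topology. Then $\sigma^*\ne\bs|_Z$, and Claim 2, applied to $f$ or to $1-f$, gives the required property.
$\Box$

\bigskip

{\em Proof of Theorem \ref{nonlogical}.}
Let $\cF_0$ support $\cR$, and let $\cF_1$ be the fragment generated by $\cF_0$ and $R$. Put $e(M)=\inf_yR^M(y)$. Choose functions $h_n:[0,1]\to[0,1]$, $n\in\omega$, which generate $\bs$. They are Borel, because comparable Polish topologies have the same Borel sets. By Proposition \ref{LE}, each $h_n\circ e$ is defined by a sentence $\eta_n$.

Let $\cF_2$ be the quasi-fragment generated by $\cF_1$ and the $\eta_n$. By Lemma \ref{kernel}, $\cA=\cA_{\cF_2}$ is an $\cR$-nice algebra. Put $\bt=\bt(\cA)$.

We claim that $\bt$ is generated by $\bt_{\cF_1}$ together with the $e$-preimages of $\bs$-open sets. Clearly $\bt$ contains these sets. A formula $\phi\in\cF_2$ is built by connectives and quantifiers from finitely many members of $\cF_1$ and sentences $\eta_0,\dots,\eta_n$. Replace these sentences by constants $\lambda_0,\dots,\lambda_n$. The result $\phi_{\bar\lambda}$ belongs to $\cF_1$ for rational $\bar\lambda$, and it is Lipschitz in $\bar\lambda$, uniformly in $M$. So $(M,\bar\lambda)\mapsto\phi^M_{\bar\lambda}(\bar s)$ is continuous on $(\bX_L,\bt_{\cF_1})\times[0,1]^{n+1}$. Substituting $\lambda_i=h_i(e(M))$ proves the claim.

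Thus $(\bX_L,\bt)$ is homeomorphic to the graph of $e$ in $(\bX_L,\bt_{\cF_1})\times([0,1],\bs)$. This graph is closed, since $e$ is continuous from $\bt_{\cF_1}$ to $\sigma$ and $\sigma\subseteq\bs$. So $\bt$ is Polish, and hence $\cR$-nice.

For $r\in[0,1]$, let $M_r$ be the expansion in which $R$ is the constant $r$. Then $e(M_r)=r$, and $r\mapsto\phi^{M_r}(\bar s)$ is Lipschitz for every $\phi\in\cF_1$. By the claim, $r\mapsto M_r$ is a homeomorphic embedding of $([0,1],\bs)$ into $(\bX_L,\bt)$.

Suppose that $\bt=\bt_\cF$ for a fragment $\cF$. Then the functions
$$
r\mapsto\phi^{M_r}(\bar s),\qquad r\in Z,\quad\phi\in\cF,\quad\bar s\in S,
$$
are $\bs$-continuous and generate $\bs|_Z$. We show by induction on $\phi$ that they are $\sigma^*$-continuous. The induction is legitimate because $\cF$ is closed under subformulas.

Atomic formulas give constants or the inclusion map, and connectives preserve continuity. If $\phi$ begins with a quantifier or an infinitary connective, then its function is an infimum or a supremum of $\sigma^*$-continuous functions. It is therefore semicontinuous for $\sigma^*$, and it is $\sigma^*$-continuous by Proposition \ref{stuck}. We conclude that $\bs|_Z\subseteq\sigma^*$, a contradiction.
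$\Box$

\begin{remark}
{\em Two limitations should be noted. The necessity statements in Theorem \ref{main} concern the algebras $\cA_\cF$, which is the level at which Theorem 3.2 of \cite{IMI} is stated. We do not know whether Roelcke precompactness is also necessary for the class of nice {\em topologies} to be independent of $\cR$. Theorem \ref{exact} is proved only for separably categorical $M_0$; for other structures our converse is the inclusion given by Proposition \ref{LE}.}
\end{remark}

\end{document}
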